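\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage{hyperref}

\def\t{\mathfrak t}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\cT{\mathcal T}
\def\cZ{\mathcal Z}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremmain}{Theorem \ref{main}}
\newtheorem*{theoremcollapse}{Theorem \ref{collapse}}
\newtheorem*{theorembound}{Theorem \ref{bound}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Fixed roots, surfaces and Langlands dual sectors]{Fixed roots, surfaces and Langlands dual sectors for the Weyl group $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Niblo, Plymen and Wright proved that the extended quotients of the maximal tori in the two compact forms of $E_6$ are homotopy equivalent, sector by sector. Their proof computes both sectors for each of the $25$ conjugacy classes of the Weyl group. We give a short proof in which no conjugacy class, centraliser or sector is computed. The directions spanned by the roots fixed by an element can be collapsed without changing the homotopy type of its sector, and the extended Dynkin diagram shows that at most two dimensions remain. Betti numbers, together with the fact that the centre has odd order, then settle the comparison.
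\end{abstract}

\maketitle

\section*{Introduction}

The extended quotient of a maximal torus $\cT$ by the Weyl group $W$ is a disjoint union of \emph{sectors} $\cT^w/Z_W(w)$, one for each conjugacy class. Here $\cT^w$ is the fixed set of $w$ and $Z_W(w)$ is its centraliser. The cohomology of the sectors gives the $K$-theory, up to torsion, of the $C^*$-algebra of an extended affine Weyl group, and is unchanged by Langlands duality \cite{NPWAn}. It is natural to ask whether their homotopy types are also unchanged.

Throughout, $W$ is the Weyl group of a root system of type $E_6$ in a six-dimensional Euclidean space $\t$, with $\langle r,r\rangle=2$ for each root $r$. We write $\Gamma$ for the root lattice and $\Gamma^\vee$ for its dual, the weight lattice. The simply connected and adjoint groups have maximal tori $\cT=\t/\Gamma$ and $\cT^\vee=\t/\Gamma^\vee=\cT/\cZ$, where the centre $\cZ=\Gamma^\vee/\Gamma$ has order $3$ and is fixed pointwise by $W$. Our purpose is to give a short proof of the main result of Niblo, Plymen and Wright \cite[Theorem 6]{NPW}.

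\def\thmmain{For every element $w$ of the Weyl group $W$ of type $E_6$, the sectors
\[
\cT^w/Z_W(w)\qquad\text{and}\qquad(\cT^\vee)^w/Z_W(w)
\]
are homotopy equivalent.}

\begin{theorem}\label{main}\thmmain\end{theorem}

The proof in \cite{NPW} starts from Carter's list of $25$ conjugacy classes. For each class it finds generators for the centraliser, coordinates on the fixed sets, and the two quotients. The analogous theorem in type $A_n$ is in \cite{NPWAn}. More recently Majda, Niblo, Plymen and Wright \cite{MNPW} computed the sectors in the other classical types and found that the analogue fails for $\mathrm{Spin}(18)$ and $\mathrm{PSO}(18)$. Any proof of Theorem \ref{main} must therefore use some special feature of the root system. For $E_6$ they refer to \cite{NPW}, and we know of no other proof.

\bigskip

We will treat all elements $w$ together. Let $\Psi_w$ be the set of roots fixed by $w$, let $\fa_w$ be its span, and split the fixed space of $w$ orthogonally as
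\[
\t^w=\fa_w\oplus\fb_w .
\]
Since $\fa_w$ is spanned by lattice vectors, its image in either torus is a subtorus. Let $M_w$ and $M_w^\vee$ be the quotients of the groups $\cT^w$ and $(\cT^\vee)^w$ by these subtori. Each is a finite disjoint union of flat tori of dimension $\dim\fb_w$, on which $Z_W(w)$ acts by isometries.

\def\thmcollapse{For every $w\in W$ there are homotopy equivalences
\[
\cT^w/Z_W(w)\sim M_w/Z_W(w),\qquad (\cT^\vee)^w/Z_W(w)\sim M^\vee_w/Z_W(w).
\]}

\begin{theorem}\label{collapse}\thmcollapse\end{theorem}

By construction $\fb_w$ contains no root. The special feature of $E_6$ that we use is that this forces $\fb_w$ to be small.

\def\thmbound{For every $w\in W$ we have $\dim\fb_w\leq 2$. If equality holds, then $\Gamma^\vee=\Gamma+\Z\varpi$ for some $\varpi\in\fb_w$.}

\begin{theorem}\label{bound}\thmbound\end{theorem}

So up to homotopy each sector is a union of points and circles, or else a compact surface. In the first case its Betti numbers determine it, and these agree for dual sectors. In the second case one surface is the quotient of the other by translations of order dividing $3$. This changes neither the Betti numbers of a component nor whether it has boundary, and Theorem \ref{main} follows.

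\bigskip

Several ingredients have appeared before. The duality of component groups in Section \ref{betti section}, and its use in comparing cohomology, go back to Thaddeus \cite{Thaddeus}; see also \cite[Theorems 2 and 3]{NPW} and \cite{NPWAn}. We include the brief proofs. Theorem \ref{collapse} extends to arbitrary $w$ the equivariant contraction of an alcove used by Kamran and Plymen \cite{KP} for $w=1$. Such contractions occur for individual sectors in \cite{NPW}, and for the roots negated by an involution in work of Jin and Wang \cite{JW}. The accompanying factorisation into a reflection subgroup and a chamber stabiliser is familiar from Howlett's work on normalisers \cite{Howlett}. From \cite{NPW} we take our notation, the use of the extended diagram, and the idea of asking whether $\cZ$ lies in the identity component of $\cT^w$. What we add is the uniform reduction to dimension at most two, and the comparison of the resulting spaces without identifying them.

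No result of these papers is assumed. We use only textbook facts about reflection groups, tori and surfaces. The tables of centralisers and sectors in \cite{NPW}, and the results read off from them, contain further information which we neither need nor recover.

\medskip
The argument occupies four sections:
\setcounter{tocdepth}{1}
\renewcommand\contentsname{}
\vspace{-0.8cm}
\tableofcontents

\section{Component groups and Betti numbers}\label{betti section}

In this section we show that dual sectors have the same Betti numbers. The preimages in $\t$ of the two fixed sets are
\[
L_w=\{x\in\t:(I-w)x\in\Gamma\},\qquad L_w^\vee=\{x\in\t:(I-w)x\in\Gamma^\vee\}.
\]
The identity component of each fixed set is the image of $\t^w$, so the component groups are
\[
F_w=L_w/(\Gamma+\t^w),\qquad F^\vee_w=L^\vee_w/(\Gamma^\vee+\t^w).
\]

\begin{lemma}\label{duality}
The group $F_w^\vee$ is $Z_W(w)$-equivariantly isomorphic to the character group $\widehat{F_w}$.
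\end{lemma}

\begin{proof}
Identify $y\in\Gamma^\vee$ with the character $x\mapsto e^{2\pi i\langle x,y\rangle}$ of $\cT$. As $\cT^w$ is the kernel of $I-w$, its character group is the cokernel of the adjoint map, namely
\[
\Gamma^\vee/(I-w^{-1})\Gamma^\vee=\Gamma^\vee/(I-w)\Gamma^\vee .
\]
The character $y$ is trivial on the identity component of $\cT^w$ exactly when $y$ lies in $(\t^w)^\perp=(I-w)\t$. Hence
\[
\widehat{F_w}\cong\bigl(\Gamma^\vee\cap(I-w)\t\bigr)/(I-w)\Gamma^\vee .
\]
The map $I-w$ takes $L_w^\vee$ onto this quotient with kernel $\Gamma^\vee+\t^w$. All of these maps commute with $Z_W(w)$.
\end{proof}

For a finite group $K$ acting smoothly on a compact manifold $M$, the transfer gives an isomorphism
\begin{equation}\label{transfer}
H^*(M/K;\C)\cong H^*(M;\C)^K,
\end{equation}
see \cite[Chapter III]{Bredon}.

\begin{proposition}\label{betti}
The sectors $\cT^w/Z_W(w)$ and $(\cT^\vee)^w/Z_W(w)$ have the same Betti numbers.
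\end{proposition}

\begin{proof}
The components of $\cT^w$ are translates of a torus with Lie algebra $\t^w$, so each de Rham class has a unique representative whose coefficients are constant on each component. The centraliser preserves the space of such forms. Writing $\C[F_w]$ for the functions on $F_w$, we obtain from \eqref{transfer}
\[
H^k(\cT^w/Z_W(w);\C)\cong\Bigl(\C[F_w]\otimes_\R{\textstyle\bigwedge^k}(\t^w)^*\Bigr)^{Z_W(w)}.
\]
The same formula holds for the dual sector with $F_w^\vee$ in place of $F_w$. Now the characters form a basis of $\C[F_w]$, and the point masses form a basis of $\C[F_w^\vee]$. By Lemma \ref{duality} these bases are isomorphic $Z_W(w)$-sets, so $\C[F_w]$ and $\C[F_w^\vee]$ are isomorphic representations.
\end{proof}

\section{Fixed sets and their quotients: collapsing the fixed roots}

The set $\Psi_w$ is a root system in $\fa_w$, possibly reducible or empty. The hyperplanes $\langle r,x\rangle=k$, for $r\in\Psi_w$ and $k\in\Z$, cut $\fa_w$ into alcoves whose closures are products of simplices. The reflections in these hyperplanes generate the affine Weyl group $R$ of $\Psi_w$. Recall that $R$ permutes the alcoves transitively, and that each $R$-orbit meets a given closed alcove $\Delta$ exactly once \cite[V.3 and VI.2]{Bourbaki}. The resulting folding map $\fa_w\to\Delta$ is continuous, being an isometry on each closed alcove. (If $\Psi_w$ is empty then $R$ is trivial and $\Delta$ is a point.)

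\begin{theoremcollapse}\thmcollapse\end{theoremcollapse}

\begin{proof}
Let $(\Lambda,L)$ be either $(\Gamma,L_w)$ or $(\Gamma^\vee,L_w^\vee)$. The corresponding sector is $L/G$, where $G=\Lambda\rtimes Z_W(w)$. Since $L$ is a subgroup of $\t$ containing $\fa_w$, we have
\[
L=\fa_w\times B,\qquad\text{where } B=L\cap\fa_w^\perp\cong L/\fa_w .
\]
The centraliser preserves $\Psi_w$, and so preserves $\fa_w$ and $\fa_w^\perp$. Thus $G$ acts diagonally on this product, by affine isometries on the first factor. It permutes the alcoves in that factor, because $\langle r,\Lambda\rangle\subseteq\Z$ for every root $r$.

If $r\in\Psi_w$ then the reflection $s_r$ commutes with $w$, and $r\in\Lambda$. Hence $G$ contains the affine reflections $x\mapsto s_rx+kr$ for $k\in\Z$. In other words $R$ is a subgroup of $G$, acting trivially on $B$. As $R$ is transitive on alcoves we have $G=R\,\Omega$, where $\Omega$ is the stabiliser of $\Delta$ in $G$.

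Every $G$-orbit in $L$ meets $\Delta\times B$. Suppose that $x,y\in\Delta\times B$ and $y=\rho\omega x$, with $\rho\in R$ and $\omega\in\Omega$. Then $y$ and $\omega x$ are points of $\Delta\times B$ in the same $R$-orbit, so $y=\omega x$. The inclusion and the folding map therefore induce mutually inverse homeomorphisms
\[
(\Delta\times B)/\Omega\cong L/G .
\]
The group $\Omega$ fixes the centre of mass of $\Delta$, and commutes with the linear contraction of $\Delta$ to that point. Consequently
\[
L/G\sim B/\Omega=B/G\cong\bigl(L/(\Lambda+\fa_w)\bigr)/Z_W(w),
\]
and $L/(\Lambda+\fa_w)$ is $M_w$ or $M_w^\vee$ respectively.
\end{proof}

\section{Roots, weights and the extended diagram}

We now turn to the root system of $E_6$. Number the simple roots $r_1,\dots,r_6$ as in \cite{NPW}, and let $r_0$ be the negative of the highest root. In the extended Dynkin diagram
\[
\begin{array}{ccccccccc}
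r_1&-&r_2&-&r_3&-&r_4&-&r_5\\
&&&&|&&&&\\
&&&&r_6&&&&\\
&&&&|&&&&\\
&&&&r_0&&&&
\end{array}
\]
adjacent roots have inner product $-1$, and all other pairs of distinct roots are orthogonal. There are three \emph{arms}, $\{r_2,r_1\}$, $\{r_4,r_5\}$ and $\{r_6,r_0\}$. Each consists of an \emph{inner} root, adjacent to $r_3$, and an \emph{outer} root.

Let $\varpi_1,\dots,\varpi_6$ be the basis of $\Gamma^\vee$ dual to the simple roots. Then
\[
\varpi_1=\tfrac13(4r_1+5r_2+6r_3+4r_4+2r_5+3r_6),\qquad \varpi_2=2\varpi_1-r_1 .
\]
Neither lies in $\Gamma$, and by symmetry nor does $\varpi_5$ or $\varpi_4$. Each of these four weights therefore generates the group $\Gamma^\vee/\Gamma$ of order $3$.

\begin{theorembound}\thmbound\end{theorembound}

\begin{proof}
Choose $x\in\fb_w$ generically, so that every root orthogonal to $x$ is orthogonal to $\fb_w$. The statement is unaffected by conjugating $w$, so we may assume that $x$ is dominant. The stabiliser of $x$ in $W$ is then generated by the reflections in the set $J$ of simple roots orthogonal to $x$ \cite[Theorem 1.12]{Humphreys}, and so fixes $J^\perp$ pointwise. This stabiliser contains $w$ and the reflections in $\Psi_w$, whose common fixed space is $\fb_w$. Hence $J^\perp\subseteq\fb_w$. The choice of $x$ gives the reverse inclusion, so
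\[
\fb_w=J^\perp,\qquad\dim\fb_w=6-|J|.
\]

No root is orthogonal to $J$, since a root in $\fb_w$ would be fixed by $w$ and so would also lie in $\fa_w$. It follows that $J$ meets every arm, as otherwise the outer root of that arm would be orthogonal to $J$. In particular $|J|\geq3$ and $r_6\in J$.

Suppose that $|J|=3$, so that $J$ consists of one root from each arm. Form a vector $r$ by adding to $r_3$ both roots of each arm whose inner root is in $J$. This is a root: working outwards from $r_3$, each new summand has inner product $-1$ with the sum so far, so adding it is the same as reflecting in it. An inner root in $J$ has inner product $-1+2-1=0$ with $r$, while an outer root in $J$ is orthogonal to every summand. Thus $r$ is orthogonal to $J$, a contradiction. We conclude that $|J|\geq4$.

If $|J|=4$ then $J$ omits two simple roots, neither of which is $r_6$. So it omits some $r_i$ with $i\in\{1,2,4,5\}$, and we take $\varpi=\varpi_i\in J^\perp$.
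\end{proof}

\begin{example}
Write $s_i$ for the reflection in $r_i$. The roots fixed by $s_0$ form a system of type $A_5$, those fixed by $s_0s_1$ form a system of type $A_3$, and $s_0s_6s_1s_5$ fixes no root. For these three elements $\dim\fb_w$ is $0$, $1$ and $2$ respectively. This matches the sectors found in \cite{NPW} for the simply connected form: a simplex, a simplex bundle over a circle, and a M\"obius band.
\end{example}

\section{Comparison of the sectors}

\begin{theoremmain}\thmmain\end{theoremmain}

By Theorem \ref{collapse} it suffices to compare
\[
Y=M_w/Z_W(w)\qquad\text{and}\qquad Y^\vee=M_w^\vee/Z_W(w),
\]
and by Theorem \ref{bound} there are two cases to consider.

\subsection{Points and circles}

Suppose that $\dim\fb_w\leq1$. The quotient of a circle by a finite group of isometries is a circle or an interval, so every component of $Y$ or $Y^\vee$ is a point, an interval or a circle. A space of this kind with Betti numbers $b_0,b_1$ is homotopy equivalent to a disjoint union of $b_1$ circles and $b_0-b_1$ points. The Betti numbers agree by Proposition \ref{betti}, so $Y\sim Y^\vee$.

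\subsection{Surfaces}

Suppose that $\dim\fb_w=2$. We use two standard facts.
\begin{enumerate}
\item[(a)] The quotient of a flat $2$-torus by a finite group acting isometrically is a compact connected surface. It has non-empty boundary exactly when some orientation-reversing element has a fixed point. Indeed the local models are quotients of $\R^2$ by finite subgroups of $O(2)$, and such a quotient is homeomorphic to a half-plane if the subgroup contains a reflection and to a plane otherwise.
\item[(b)] By the classification of surfaces, a closed connected surface is determined up to homeomorphism by its Betti numbers, since these give its orientability and Euler characteristic. A compact connected surface with non-empty boundary is homotopy equivalent to a wedge of $b_1$ circles.
\end{enumerate}

By Theorem \ref{bound} we have $\Gamma^\vee=\Gamma+\Z\varpi$ with $\varpi\in\t^w$. If $x\in L_w^\vee$ then $(I-w)x$ pairs integrally with $\Gamma$ and is orthogonal to $\varpi$. It therefore pairs integrally with $\Gamma^\vee$, and so lies in $\Gamma$. Thus $L_w^\vee=L_w$, giving
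\[
M_w^\vee=M_w/\cZ,\qquad Y^\vee=M_w/(Z_W(w)\times\cZ).
\]
Here $\cZ$ acts through translations by multiples of $\varpi$. These commute with $Z_W(w)$ because $W$ fixes $\cZ$ pointwise. Since $\varpi\in\t^w$, they preserve each component of $M_w$ and are homotopic to the identity on it.

The components of $Y$ and $Y^\vee$ therefore come in pairs
\[
S=C/K,\qquad S^\vee=C/(K\times\cZ),
\]
where $C$ runs through representatives of the $Z_W(w)$-orbits of components of $M_w$, and $K$ is the stabiliser of $C$ in $Z_W(w)$. By (a) these are compact connected surfaces. As $\cZ$ acts trivially on $H^*(C;\C)$, they have the same Betti numbers by \eqref{transfer}.

If an element $kz$ of $K\times\cZ$ reverses the orientation of $C$ and has a fixed point, then the same is true of
\[
(kz)^3=k^3\in K .
\]
So by (a), if $S^\vee$ has non-empty boundary then so does $S$. The converse holds because $K\subseteq K\times\cZ$. Now (b) gives $S\sim S^\vee$, and hence $Y\sim Y^\vee$. This completes the proof of Theorem \ref{main}.\qed

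\begin{remark}
Both of the features used above are absent from the counterexample in \cite{MNPW}. There $w$ is the element of $W(D_9)$ with positive cycles of lengths $5$, $3$ and $1$. It fixes no root, so $\dim\fb_w=3$, and the centre has order $4$. The two sectors have the homotopy types of $S^3$ and $\R\mathrm P^3$, which Betti numbers do not distinguish.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem{Bredon}
G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Howlett}
R.~B.~Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) \textbf{21} (1980), 62--80.

\bibitem{Humphreys}
J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{JW}
B.~Jin and Z.~Wang, \emph{Spectral reciprocity for reductive groups}, arXiv:2611.34633 (2026).

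\bibitem{KP}
T.~Kamran and R.~Plymen, \emph{$K$-theory and the connection index}, arXiv:1202.3866 (2012).

\bibitem{MNPW}
D.~Majda, G.~A.~Niblo, R.~Plymen and N.~Wright, \emph{Geometry and topology of the tempered Iwahori-spherical representations of a split semisimple $p$-adic group}, arXiv:2607.07525 (2026).

\bibitem{NPWAn}
G.~A.~Niblo, R.~Plymen and N.~Wright, \emph{Stratified Langlands duality in the $A_n$ tower}, J. Noncommut. Geom. \textbf{13} (2019); arXiv:1611.05218.

\bibitem{NPW}
G.~A.~Niblo, R.~Plymen and N.~Wright, \emph{Centralisers, complex reflection groups and actions in the Weyl group $E_6$}, arXiv:2205.08230 (2022).

\bibitem{Thaddeus}
M.~Thaddeus, \emph{Mirror symmetry, Langlands duality, and commuting elements of Lie groups}, Internat. Math. Res. Notices (2001); arXiv:math/0009081.

\end{thebibliography}

\end{document}
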